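# Exact conditions for lifting yoneda embeddings to algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a monad on an augmented virtual double category and let $y\colon A\to P$ be a yoneda embedding whose source is a $T$-algebra. Koudenburg gave sufficient conditions for $y$ to lift to a yoneda embedding of $T$-algebras. For lax algebras and for pseudo algebras we give conditions that are both necessary and sufficient, assuming nothing about $T$. They are stated in terms of free horizontal $T$-morphisms, and they show that the lifted structure need not be Day convolution. As an application we obtain a Yoneda lemma for lax double categories.

We also remove the exactness hypotheses from Koudenburg's theorem for colax algebras, by working with a common generalisation of lax and colax algebras. For strong monads and pseudo $A$ we prove that these hypotheses are necessary for a lift to colax algebras. Finite examples show that no unconditional theorem holds for lax, colax or pseudo algebras.

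### Motivation

The presheaves on a small monoidal category form a monoidal category under Day convolution [Day70, IK86]. The main results of [Kou15] extend this to a monad $T=(T,\mu,\iota)$ on an augmented virtual double category. Given an algebra $a\colon TA\to A$ and a yoneda embedding $y\colon A\to P$, they equip $P$ with the *convolution* $TP\to P$, which is the left Kan extension of $ya$ along $Ty_*$. This makes $y$ a yoneda embedding

- of colax algebras, if certain components of $\mu$ and $\iota$ are exact [Kou15, Theorem 8.1];
- of lax algebras, if $T$ and $T^2$ preserve the composite $a^*\odot Ty_*$ [Kou15, Theorem 8.3].

We ask whether these hypotheses can be dropped and, if not, what the exact conditions are. We prove the following.

1. Both hypotheses can be dropped if we use *mixed* algebras, which include the lax and the colax ones (Theorem 2.5).
2. For any monad, $y$ lifts to lax algebras if and only if $y_*$ generates a pointwise free horizontal $T$-morphism. Two invertibility conditions then decide whether it lifts to pseudo algebras (Theorem 3.2). If $A$ has a terminal presheaf, every yoneda embedding of $A$ among lax algebras is such a lift (Theorem 3.3).
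3. For strong $T$ and pseudo $A$, exactness of $\mu_{y_*}$ and $\iota_{y_*}$ is necessary for a lift to colax algebras (Theorem 3.4).
4. The condition in 2 holds for a class of monads that need not be strong, including the free double category monad (Theorem 4.1).
5. Some finite strict algebras have no yoneda embedding at all among lax, colax or pseudo algebras (Proposition 5.2).

For colax algebras we obtain an exact criterion only in case 3. For pseudo algebras we characterise the lifts of $y$, but not yoneda embeddings with a different underlying object. We do not treat the variant in [Kou15] with pseudo morphisms and Beck–Chevalley horizontal morphisms.

### Related work

The foundations of [Kou15] were revised in [Kou20, Kou24a], and the abstract [Kou24b] announces sufficient conditions for lifting to lax algebras. Walker [Wal19] characterises when a KZ doctrine as a whole lifts to pseudo algebras, whereas we lift a single embedding. Exact criteria for the different question of exponentiability of generalised multicategories appear in [Pis14, Ark25, BLR26]. Convolution for lax monoidal structures is studied in [DS03], and convolution over a double category is shown in [BMZ23] to be only oplax associative in general.

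Definition 1.1 is a form of the notion of presheaf object used in [AM26]. Mixed algebras adapt Leinster's description of homotopy monoids as colax monoidal functors [Lei00]. The proof of Theorem 2.5 follows the pattern of that of [Kou15, Theorem 8.1].

### Overview

Section 1 fixes notation and restates the notion of yoneda embedding in terms of its companion. Section 2 treats mixed algebras, and Section 3 proves the necessary and sufficient conditions. In Section 4 we construct free horizontal $T$-morphisms. Section 5 gives examples among ordered sets.

## 1 Algebras and yoneda embeddings

### 1.1 Conventions

Throughout, $\mathcal K$ is an augmented virtual double category in which all restrictions $K(1,g)$ exist, and $T$ is an arbitrary monad on it. Numbered references to [Kou15] are to the draft dated October 2019.

A cell is *over* $(f,g)$ if $f$ and $g$ are its left and right sides. We write $\circ$ for vertical composition and juxtaposition for whiskering. Horizontal composition $\odot$ is read from left to right and binds least tightly. Thus for vertical cells $\theta\odot\theta'$ means $\theta$ followed by $\theta'$. We use the interchange laws and the naturality of $\mu$ and $\iota$ without comment, and write $\mu_T,\iota_T$ for components at an object $TX$.

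A *lax algebra* $a\colon TA\to A$ has cells $\bar a\colon aTa\Rightarrow a\mu$ and $\tilde a\colon1\Rightarrow a\iota$ satisfying
$$aT\bar a\odot\bar aT\mu=\bar aT^2a\odot\bar a\mu_T,\qquad \tilde aa\odot\bar a\iota_T=\mathrm{id}=aT\tilde a\odot\bar aT\iota. \tag{A}$$
A *lax morphism* $g\colon B\to C$ has a cell $\bar g\colon cTg\Rightarrow gb$ satisfying
$$cT\bar g\odot\bar gTb\odot g\bar b=\bar cT^2g\odot\bar g\mu,\qquad \tilde cg\odot\bar g\iota=g\tilde b. \tag{M}$$
A *horizontal $T$-morphism* $J\colon A\nrightarrow B$ has a cell $\bar J\colon TJ\Rightarrow J$ over $(a,b)$ satisfying
$$(\bar J\circ T\bar J)\odot\bar b=\bar a\odot(\bar J\circ\mu_J),\qquad \mathrm{id}_J\odot\tilde b=\tilde a\odot(\bar J\circ\iota_J). \tag{H}$$
A cell $\phi\colon\underline J\Rightarrow K$ over lax morphisms $(f,g)$ is a *$T$-cell* if
$$(\bar K\circ T\phi)\odot\bar g=\bar f\odot(\phi\circ\bar{\underline J}).$$
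Here the structure cell of an empty path is the identity cell of the structure map.

These form an augmented virtual double category $T\text{-Alg}_{\rm l}$. Reversing or inverting $\bar a$ and $\tilde a$ gives $T\text{-Alg}_{\rm c}$ and $T\text{-Alg}_{\rm ps}$, of colax and pseudo algebras. Vertical morphisms are lax in all three.

The forgetful functors $U$ create restrictions $K(1,g)$ and horizontal units [Kou15, Proposition 7.2]. That is, the source of a cartesian cell $\chi$ over $(1,g)$ has a unique structure making $\chi$ a $T$-cell, and then $\psi$ is a $T$-cell precisely if $\chi\circ\psi$ is.

Each $TX$ is a strict algebra, each $Tk$ is a strict morphism, each $TH$ is a horizontal $T$-morphism with structure cell $\mu_H$, and each $T\phi$ is a $T$-cell. For a lax algebra $B$, the axioms above say that $b\colon TB\to B$ is a lax morphism and that $\bar b$, $\bar g$ and $\bar J$ are $T$-cells.

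### 1.2 Universal horizontal morphisms

By a *yoneda embedding* we mean a good yoneda embedding $y\colon A\to P$, in the sense of [Kou15, Section 5.1], with $A$ unital. So $y$ is dense, the restrictions $P(y,g)$ exist, and every $J\colon A\nrightarrow B$ is such a restriction. Unitality makes $y$ full and faithful, which the proofs in [Kou15] also use; see [Kou24a].

**Definition 1.1.** Let $E\colon A\nrightarrow P$. A cell $\chi\colon J\Rightarrow E$ over $(h,f)$ is *Kan* if, for all paths $\underline H$ and morphisms $g$, the map $\theta\mapsto\chi\odot\theta$ is a bijection from the nullary cells $\underline H\Rightarrow P$ over $(f,g)$ to the cells $(J,\underline H)\Rightarrow E$ over $(h,g)$. We call $E$ *universal* if

- (U1) every $J\colon A\nrightarrow B$ admits a cartesian cell $J\Rightarrow E$ over some $(1,g)$;
- (U2) every such cartesian cell is Kan.

If $\chi$ is Kan and $\theta$ is vertical, then $\chi\odot\theta$ is Kan precisely if $\theta$ is invertible. In particular the morphism $g$ *classifying* $J$ in (U1) is unique up to isomorphism.

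**Lemma 1.2.** *For unital $A$, the universal morphisms $A\nrightarrow P$ are exactly the companions of yoneda embeddings.*

*Proof.* Suppose that $E=y_*$. Composition with the cartesian cell $y_*\Rightarrow P$ identifies cells into $E$ over $(h,g)$ with nullary cells over $(yh,g)$. It matches cartesian cells with cartesian cells, and Kan cells with left Kan extensions. So (U1) is the yoneda axiom and (U2) is density.

It remains to show that a universal $E$ is a companion. Let $i\colon(A)\Rightarrow I_A$ and $c\colon I_A\Rightarrow(A)$ define the unit of $A$. Take a cartesian $\chi\colon I_A\Rightarrow E$ over $(1,y)$ and put $\phi=\chi\circ i$. By (U2) there is $\psi\colon E\Rightarrow P$ over $(y,1)$ with $\chi\odot\psi=c\odot\mathrm{id}_E$. Then
$$\phi\odot\psi=(c\circ i)\odot\mathrm{id}_E=\mathrm{id}_E,\qquad \chi\odot(\psi\circ\phi)=c\odot\phi=\chi\circ(c\odot i)=\chi.$$
The second equation gives $\psi\circ\phi=\mathrm{id}_y$. These are the companion identities. ∎

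From now on $y\colon A\to P$ is a yoneda embedding in $\mathcal K$ and $E=y_*$. We say that $y$ *lifts* to a class of algebras if $P$ and $y$ admit structures making $y$ a yoneda embedding there. By the lemma this is equivalent to $P$ and $E$ admitting structures that make $E$ universal there. The lift of $y$ then has a companion, so it is a pseudo morphism by the argument of [Kou15, Lemma 7.4].

## 2 Lifting to mixed algebras

In general the iterated convolution $T^2P\to TP\to P$ and the composite of the convolution with $\mu$ admit no comparison. Both, however, receive a cell from a two-fold convolution $T^2P\to P$. We take this as the definition of a type of algebra.

### 2.1 Mixed algebras

Let $\Delta$ be the monoidal category of finite ordinals $n\ge0$ under addition. Each $\varphi\colon m\to n$ induces a transformation $\varphi\colon T^m\Rightarrow T^n$. We write $!$ for the map $n\to1$.

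**Definition 2.1.** A *mixed algebra* is an object $A$ with morphisms $a_n\colon T^nA\to A$, for $n\ge0$, and vertical cells
$$\alpha_\varphi\colon a_m\Rightarrow a_n\varphi_A,\qquad \delta_{m,n}\colon a_{m+n}\Rightarrow a_mT^ma_n,\qquad\varepsilon\colon a_0\Rightarrow1.$$
These satisfy $\alpha_{\rm id}=\mathrm{id}$, $\alpha_{\psi\varphi}=\alpha_\varphi\odot\alpha_\psi\varphi_A$ and, for $\varphi\colon m\to m'$ and $\psi\colon n\to n'$,
$$\begin{aligned}
\alpha_{\varphi+\psi}\odot\delta_{m',n'}(\varphi+\psi)_A&=\delta_{m,n}\odot(\alpha_\varphi\circ T^m\alpha_\psi),\\
\delta_{l+m,n}\odot\delta_{l,m}T^{l+m}a_n&=\delta_{l,m+n}\odot a_lT^l\delta_{m,n},\\
\delta_{0,n}\odot\varepsilon a_n=\mathrm{id}&=\delta_{n,0}\odot a_nT^n\varepsilon.
\end{aligned}$$
A *lax morphism* $g\colon B\to C$ has cells $g_n\colon c_nT^ng\Rightarrow gb_n$, and a *horizontal $T$-morphism* $J\colon A\nrightarrow B$ has cells $J_n\colon T^nJ\Rightarrow J$ over $(a_n,b_n)$. They satisfy
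$$\begin{aligned}
g_m\odot g\alpha^B_\varphi&=\alpha^C_\varphi T^mg\odot g_n\varphi_B,&&\text{(M1)}\\
g_{m+n}\odot g\delta^B_{m,n}&=\delta^C_{m,n}T^{m+n}g\odot c_mT^mg_n\odot g_mT^mb_n,&&\text{(M2)}\\
g_0\odot g\varepsilon^B&=\varepsilon^Cg,&&\text{(M3)}\\
J_m\odot\alpha^B_\varphi&=\alpha^A_\varphi\odot(J_n\circ\varphi_J),&&\text{(H1)}\\
J_{m+n}\odot\delta^B_{m,n}&=\delta^A_{m,n}\odot(J_m\circ T^mJ_n),&&\text{(H2)}\\
J_0\odot\varepsilon^B&=\varepsilon^A\odot\mathrm{id}_J.&&\text{(H3)}
\end{aligned}$$
A *$T$-cell* is a cell satisfying the $T$-cell axiom for each $n$. With $(hg)_n=h_nT^ng\odot hg_n$ these form an augmented virtual double category $T\text{-Alg}_{\rm m}$.

**Lemma 2.2.** *Both $T\text{-Alg}_{\rm l}$ and $T\text{-Alg}_{\rm c}$ embed in $T\text{-Alg}_{\rm m}$, fully on both kinds of morphism and on cells. Up to isomorphism, the lax algebras are those with $\delta$ and $\varepsilon$ invertible, and the colax algebras are those with $\alpha$ invertible.*

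*Proof.* The pairs $(n,f\colon T^nA\to A)$ form a strict monoidal category over $\Delta$. Its morphisms are pairs $(\varphi,f\Rightarrow f'\varphi_A)$, and its tensor product is $(m,f)\otimes(n,g)=(m+n,fT^mg)$. A mixed algebra is a colax monoidal section of the projection to $\Delta$. A lax algebra is a monoid lying over $1$, or equivalently a strict monoidal section [ML98, Section VII.5].

Between lax algebras, (M2) and (M3) determine all $g_n$ from $g_1$. Axiom (M1) then reduces to the generators $2\to1$ and $0\to1$ of $\Delta$, where it is (M).

A colax algebra gives $a_n=a\,!_A$, $\alpha=\mathrm{id}$, $\delta_{m,n}=\bar a(!+!)_A$ and $\varepsilon=\tilde a$. The axioms force this form whenever $\alpha=\mathrm{id}$. Between colax algebras (M1) forces $g_n=g_1!$, while (M2) and (M3) reduce to the usual associativity and unit axioms.

In both cases horizontal morphisms are treated in the same way, and the $T$-cell axioms follow from the one for $n=1$. Finally, invertible cells $\delta,\varepsilon$ or $\alpha$ can be made identities by replacing each $a_n$ with an isomorphic morphism. ∎

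For a pseudo algebra the two resulting mixed algebras are isomorphic through the cells $\alpha_!$.

**Lemma 2.3.** *Let $K\colon A\nrightarrow C$ be a horizontal $T$-morphism of mixed algebras, $B$ a mixed algebra and $\chi\colon J\Rightarrow K$ a cell over $(1,g)$, where $g\colon B\to C$. Put $s_n=K_n\circ T^n\chi$, and suppose that cells $J_n$ and $g_n$ satisfy*
$$s_n\odot g_n=\chi\circ J_n. \tag{1}$$
*Then for $i=1,2,3$, axiom* (H$i$) *for $J$ composed with $\chi$ is the same equation as axiom* (M$i$) *for $g$ composed on the left with $s_m$, $s_{m+n}$ or $s_0$ respectively.*

*Proof.* The left-hand sides agree by (1). For the right-hand sides, (1) and (H1)–(H3) for $K$ give
$$\begin{aligned}
\alpha^A_\varphi\odot(\chi\circ J_n\circ\varphi_J)&=\alpha^A_\varphi\odot(K_n\circ\varphi_K\circ T^m\chi)\odot g_n\varphi_B\\&=s_m\odot\alpha^C_\varphi T^mg\odot g_n\varphi_B,\\
\delta^A\odot(\chi\circ J_m\circ T^mJ_n)&=\delta^A\odot(K_m\circ T^ms_n)\odot c_mT^mg_n\odot g_mT^mb_n\\&=s_{m+n}\odot\delta^CT^{m+n}g\odot c_mT^mg_n\odot g_mT^mb_n,\\
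\varepsilon^A\odot\chi&=s_0\odot\varepsilon^Cg.\qquad∎
\end{aligned}$$

It follows that $U\colon T\text{-Alg}_{\rm m}\to\mathcal K$ creates restrictions $K(1,g)$. Indeed, for cartesian $\chi$ equation (1) defines $J_n$, and composing the $T$-cell axiom for a cell $\psi$ with $\chi$ gives that for $\chi\circ\psi$. Units are created likewise, with structure cells defined by $c\circ(I_A)_n=a_n\circ T^nc$.

### 2.2 The lifting theorem

**Definition 2.4.** A mixed algebra $A$ *has convolutions* if for each $n$ there is a cell $\sigma_n\colon T^nE\Rightarrow E$, over some $(a_n,v_n)$, such that $\sigma_n\circ T^n\chi$ is Kan for every cartesian cell $\chi$ into $E$ over $(1,g)$.

This holds if $T$ preserves restrictions and the right pointwise composites $a_n^*\odot T^nE$ exist. In that case $v_n$ classifies this composite, by the first paragraph of the proof of [Kou15, Theorem 8.1]. For set-valued profunctors and restriction-preserving $T$ it therefore suffices that the categories $T^nA$ be small. For modular relations between preordered sets it always holds.

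**Theorem 2.5.** *If the mixed algebra $A$ has convolutions then $y$ lifts to $T\text{-Alg}_{\rm m}$, with the $v_n$ as the structure maps of $P$.*

*Proof.* *Step 1: the structure on $P$.* As each $\sigma_n$ is Kan, there are unique cells $\alpha^P,\delta^P,\varepsilon^P$ for which (H1)–(H3) hold with $J=E$ and $J_n=\sigma_n$.

Say that a pair of vertical cells $(\theta,\theta')$ *links* $\xi$ to $\xi'$ if $\xi\odot\theta'=\theta\odot\xi'$. Links compose, and they are preserved by $T$ and by vertical composition with any cell. Consider an axiom $L=R$ of Definition 2.1, between cells with source $a_k$. By (H1)–(H3) and naturality, both $(L^A,L^P)$ and $(R^A,R^P)$ link $\sigma_k$ to one and the same cell $\xi'$. Hence
$$\sigma_k\odot L^P=L^A\odot\xi'=R^A\odot\xi'=\sigma_k\odot R^P,$$
so that $L^P=R^P$. Thus $P$ is a mixed algebra and $E$ is a horizontal $T$-morphism.

*Step 2: axiom (U1).* Let $J\colon A\nrightarrow B$ be a horizontal $T$-morphism, and take a cartesian cell $\chi\colon J\Rightarrow E$ in $\mathcal K$ over $(1,g)$. The cells $s_n=\sigma_n\circ T^n\chi$ are Kan, so (1) defines unique cells $g_n$. They satisfy (M1)–(M3) by Lemma 2.3. Equation (1) says that $\chi$ is a $T$-cell, and so it is a cartesian one.

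*Step 3: axiom (U2).* Let $\chi\colon J\Rightarrow E$ be a cartesian $T$-cell over $(1,f)$. Any $T$-cell $(J,\underline H)\Rightarrow E$ over $(1,g)$ equals $\chi\odot\theta$ for a unique $\theta$ in $\mathcal K$. The $T$-cell axioms for $\chi\odot\theta$ and for $\chi$ give
$$s_n\odot v_nT^n\theta\odot g_n=(\chi\circ J_n)\odot(\theta\circ\underline H_n)=s_n\odot f_n\odot(\theta\circ\underline H_n).$$
Cancelling $s_n$ shows that $\theta$ is a $T$-cell. ∎

**Corollary 2.6.** *Let $A$ have convolutions and give $P$ the structure above.*

(a) *If $A$ is colax, then $P$ is colax precisely if $\sigma_1\circ\,!_E\colon T^nE\Rightarrow E$ is Kan for all $n$. In that case $y$ lifts to $T\text{-Alg}_{\rm c}$.*

(b) *If $A$ is lax, then $P$ is lax precisely if $\sigma_1\circ T\sigma_n$ is Kan for all $n$. In that case $y$ lifts to $T\text{-Alg}_{\rm l}$.*

*Proof.* By (H1) and (H2) the conditions say that the cells $\alpha^P_!$, respectively $\delta^P_{1,n}$, are invertible. In (b) the cell $\varepsilon^P$ is invertible by (H3). The axioms of Definition 2.1 then make all $\alpha^P_\varphi$, respectively all $\delta^P_{m,n}$, invertible. Apply Lemma 2.2. ∎

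The condition in (a) says that $\iota_E$, $\mu_E$ and the iterated multiplications are left $ya$-exact. Only the levels $n\le3$ are needed to produce a colax algebra, and these are supplied by the hypotheses of [Kou15, Theorem 8.1]. The condition in (b) holds if $T$ preserves restrictions and the composites $a_n^*\odot T^nE$, as in Step 4 of the proof of that theorem.

## 3 Necessary and sufficient conditions

Corollary 2.6 does not decide whether $y$ lifts to lax algebras, because a lift may have a structure map other than $v_1$. Here we identify the structure map in general.

### 3.1 Free horizontal $T$-morphisms

**Definition 3.1.** Let $A$ be a lax algebra and let $J\colon A\nrightarrow X$ be in $\mathcal K$. Consider a horizontal $T$-morphism $F\colon A\nrightarrow TX$ with a cell $\eta\colon J\Rightarrow F$ over $(1,\iota_X)$.

We call $F$ *free on $J$* if, for every possibly empty path $\underline H\colon X\nrightarrow Y$ and every horizontal $T$-morphism $G\colon A\nrightarrow TY$, the map $\phi\mapsto\phi\circ(\eta,\iota_{\underline H})$ is a bijection
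$$\{T\text{-cells }(F,T\underline H)\Rightarrow G\text{ over }(1,1)\}\to\{\text{cells }(J,\underline H)\Rightarrow G\text{ over }(1,\iota_Y)\}.$$
We call $F$ *pointwise free* if, for every $k\colon X'\to X$, the induced cell makes $F(1,Tk)$ free on $J(1,k)$.

**Theorem 3.2.** *For any monad $T$ and any lax algebra $A$ the following are equivalent:*

(a) *$y$ lifts to $T\text{-Alg}_{\rm l}$;*

(b) *there is a pointwise free horizontal $T$-morphism $(F,\eta)$ on $E$;*

(c) *there is one on every $J\colon A\nrightarrow X$.*

*In that case the lift is unique up to isomorphism, and its structure map $v\colon TP\to P$ classifies $F$.*

*If $A$ is a pseudo algebra, then $y$ lifts to $T\text{-Alg}_{\rm ps}$ precisely if* (b) *holds, $\eta$ is cartesian, and the cartesian cell $F\Rightarrow F(1,\mu_P)$ over $(1,\iota_{TP})$ makes $F(1,\mu_P)$ free on $F$.*

*Proof.* Conditions (b) and (c) are equivalent by (U1).

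*Step 1: translating freeness.* Choose cartesian cells $\chi_g\colon E(1,g)\Rightarrow E$. By a *module* on a lax algebra $B$ we mean a morphism $g\colon B\to P$ of $\mathcal K$ together with a horizontal $T$-morphism structure on $E(1,g)$. Every horizontal $T$-morphism $A\nrightarrow B$ is isomorphic to one given by a module. Modules can be restricted along lax morphisms.

Let $\underline H$ be a path of horizontal $T$-morphisms and $\theta\colon\underline H\Rightarrow P$ a cell over modules $(f,g)$. Call $\theta$ *linear* if the factorisation $(E(1,f),\underline H)\Rightarrow E(1,g)$ of $\chi_f\odot\theta$ through $\chi_g$ is a $T$-cell. Since $T$-cells compose and restrictions are created, linear cells are closed under $\odot$ and under precomposition with $T$-cells. In particular $g\psi$ is linear for any module $g$ and nullary $T$-cell $\psi$.

A pair $(F,\eta)$ as in Definition 3.1, for $J=E$, amounts to a module $v$ on $TP$ and a vertical cell $\tilde v\colon1\Rightarrow v\iota$. Here $F=E(1,v)$ and $\chi_v\circ\eta=\mathrm{id}_E\odot\tilde v$. By (U1) and (U2), $F$ is pointwise free precisely if the following holds.

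> (∗) For all $f\colon X\to P$, all paths $\underline H\colon X\nrightarrow Y$ and all modules $g$ on $TY$, the map $\theta\mapsto\theta^\flat:=\tilde vf\odot(\theta\circ\iota_{\underline H})$ is a bijection from the linear cells $T\underline H\Rightarrow P$ over $(vTf,g)$ to the cells $\underline H\Rightarrow P$ over $(f,g\iota)$.

*Step 2: (a) implies (b).* Let $(v,\bar v,\tilde v)$ be a lifted structure on $P$. By universality of $E$ in $T\text{-Alg}_{\rm l}$, each module is isomorphic to one induced by a lax morphism into $P$, and the linear cells between lax morphisms are the $T$-cells. So we may check (∗) for the lax morphism $v\colon TP\to P$ and a lax morphism $g\colon TY\to P$. This is the familiar lax universal property of free algebras.

Given $\zeta$ over $(f,g\iota)$, put $\zeta^\sharp=vT\zeta\odot\bar gT\iota$, which is a composite of $T$-cells. By (M),
$$(\zeta^\sharp)^\flat=\zeta\odot(\tilde vg\odot\bar g\iota_T)\iota=\zeta.$$
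For a $T$-cell $\theta$ over $(vTf,g)$, its $T$-cell axiom and (A) give
$$(\theta^\flat)^\sharp=vT\tilde vTf\odot\bigl((vT\theta\odot\bar g)\circ T\iota_{\underline H}\bigr)=(vT\tilde v\odot\bar vT\iota)Tf\odot\theta=\theta.$$
So (∗) holds. Only strict algebras $TX$ and $TY$ were used, so the argument also applies to a lift to $T\text{-Alg}_{\rm ps}$.

In Steps 3–5 we assume (∗) and construct a lift.

*Step 3: the structure on $P$.* Let $g$ be a module on a lax algebra $B$. Then $gb$ is a module on $TB$. Let $\bar g\colon vTg\Rightarrow gb$ be the unique linear cell with
$$\tilde vg\odot\bar g\iota=g\tilde b. \tag{2}$$
For $g=v$ this defines $\bar v\colon vTv\Rightarrow v\mu$, with $\tilde vv\odot\bar v\iota_T=\mathrm{id}$.

Both $vT\bar g\odot\bar gTb\odot g\bar b$ and $\bar vT^2g\odot\bar g\mu$ are linear cells from $vT(vTg)$ to $gb\mu$. Their images under $\flat$ are
$$\bar g\odot g(\tilde bb\odot\bar b\iota_T)=\bar g\qquad\text{and}\qquad(\tilde vv\odot\bar v\iota_T)Tg\odot\bar g=\bar g,$$
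so they are equal. Thus $\bar g$ satisfies (M).

For $g=v$ this gives all of (A) except the last unit axiom. The linear cell $vT\tilde v\odot\bar vT\iota\colon v\Rightarrow v$ has image $\tilde v\odot(\tilde vv\odot\bar v\iota_T)\iota=\tilde v$ under $\flat$, and so it is the identity. Hence $P$ is a lax algebra and each $(g,\bar g)$ is a lax morphism.

*Step 4: the structure on $E$, and (U1).* Put $\sigma=\chi_v\circ\bar F\circ T\eta\colon TE\Rightarrow E$, a cell over $(a,v)$. We claim that every module $g$ on $B$, with $J=E(1,g)$, satisfies
$$\chi_g\circ\bar J=(\sigma\circ T\chi_g)\odot\bar g. \tag{3}$$

Let $\pi\colon F'\Rightarrow F$ be the cartesian $T$-cell over $(1,Tg)$, and define $\eta'\colon J\Rightarrow F'$ by $\pi\circ\eta'=\eta\circ\chi_g$. Define $\lambda\colon F'\Rightarrow J$ over $(1,b)$ by $\chi_g\circ\lambda=(\chi_v\circ\pi)\odot\bar g$. It is a $T$-cell because $\bar g$ is linear, and $\lambda\circ\eta'=\mathrm{id}_J\odot\tilde b$ by (2). Precomposing the axiom $(\bar J\circ T\lambda)\odot\bar b=\lambda\circ\bar F'$ with $T\eta'$ gives
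$$\lambda\circ\bar F'\circ T\eta'=\bar J\odot bT\tilde b\odot\bar bT\iota=\bar J.$$
Therefore
$$\chi_g\circ\bar J=(\chi_v\circ\pi\circ\bar F'\circ T\eta')\odot\bar g=(\chi_v\circ\bar F\circ T\eta\circ T\chi_g)\odot\bar g,$$
which is (3).

Using (3) for $g=v$, and (H) for $F$, we find
$$(\sigma\circ T\sigma)\odot\bar v=\chi_v\circ\bar F\circ T\bar F\circ T^2\eta=\bar a\odot(\sigma\circ\mu_E),$$
$$\tilde a\odot(\sigma\circ\iota_E)=\chi_v\circ\eta=\mathrm{id}_E\odot\tilde v.$$
So $(E,\sigma)$ is a horizontal $T$-morphism. Equation (3) says that $\chi_g$ is a $T$-cell, which proves (U1).

*Step 5: axiom (U2).* Every lax morphism $(g,\gamma)\colon B\to P$ becomes a module by restricting $E$, and $T$-cells between lax morphisms are then linear. By (3), the module induced by $(v,\bar v)$ is the given module $v$. Hence the $T$-cell $\gamma\colon vTg\Rightarrow gb$ is linear. It satisfies (2), so $\gamma=\bar g$.

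It remains to prove that a linear cell $\theta\colon\underline H\Rightarrow P$ over $(f,g)$, with $g\colon B\to P$, is a $T$-cell. The two sides of its $T$-cell axiom are
$$vT\theta\odot\bar g\qquad\text{and}\qquad\bar f\odot(\theta\circ\bar{\underline H}).$$
Both are linear cells $T\underline H\Rightarrow P$ over $(vTf,gb)$. The map $\flat$ sends both to $\theta\odot g\tilde b$. For the first this follows from (2). For the second use (2) and then the unit axiom in (H) for each member of $\underline H$. So the two sides agree, and (a) holds.

*Step 6: uniqueness and the pseudo case.* By Step 2, any lift exhibits $E(1,v)$ as free on $E$. Its associator is linear and satisfies (2). So every lift, lax or pseudo, arises by the construction above from a free $F$, which is unique up to isomorphism.

The cell $\tilde v$ is invertible precisely if $\eta$ is cartesian. The cell $\bar v$ corresponds to the comparison from the free horizontal $T$-morphism $F(1,Tv)$ on $F$ to $F(1,\mu_P)$. This proves the last assertion, as $T\text{-Alg}_{\rm ps}$ is full in $T\text{-Alg}_{\rm l}$. ∎

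### 3.2 Every yoneda embedding of lax algebras is a lift

Say that $A$ *has a terminal presheaf* if there are an object $1$ and a morphism $\top\colon A\nrightarrow1$ such that

- each object has exactly one vertical morphism $!$ into $1$;
- each path has exactly one nullary cell into $1$;
- each path has exactly one cell into $\top$ over any $(h,!)$.

This holds for modular relations and for ordinary and indexed profunctors.

**Theorem 3.3.** *Let $A$ be a lax algebra that has a yoneda embedding $y$ and a terminal presheaf in $\mathcal K$. Then $U$ sends every yoneda embedding $A\to P'$ in $T\text{-Alg}_{\rm l}$ to a yoneda embedding in $\mathcal K$. Hence $A$ has a yoneda embedding in $T\text{-Alg}_{\rm l}$ if and only if condition* (c) *of Theorem 3.2 holds.*

*Proof.* Let $E'\colon A\nrightarrow P'$ be universal in $T\text{-Alg}_{\rm l}$. The object $1$ is uniquely an algebra, $\top$ is uniquely a horizontal $T$-morphism, and all cells into either are $T$-cells. Let $t\colon1\to P$ classify $\top$ in $\mathcal K$, and let $t'\colon1\to P'$ classify it in $T\text{-Alg}_{\rm l}$.

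By (U2), $t$ is *terminal*: for each $f$ and each path there is exactly one nullary cell over $(f,t!)$. The same holds for $t'$ in $\mathcal K$. Indeed (U2) gives a $T$-cell $\zeta\colon1_{P'}\Rightarrow t'!$ with $\zeta t'=\mathrm{id}$. Any nullary cell $\theta$ over $(f,t'!)$ then equals $\theta\odot\zeta t'!=\zeta f\odot t'!\theta$, where $!\theta$ is the unique cell into $1$. This formula also proves existence.

Consequently the constant maps $t!$ and $t'!$ define lax algebras $P_\top$ and $P'_\top$. Moreover $E\colon A\nrightarrow P_\top$ and $E'\colon A\nrightarrow P'_\top$ are horizontal $T$-morphisms in exactly one way.

Let $j\colon P_\top\to P'$ classify $E$ in $T\text{-Alg}_{\rm l}$, and let $u\colon P'\to P$ classify $E'$ in $\mathcal K$. Then $uj$ classifies $E$ in $\mathcal K$, so $uj\cong1$. Also $ut'\cong t$, so $ut'$ is terminal. Therefore $u\colon P'_\top\to P_\top$ is a lax morphism, and so is the identity $P'_\top\to P'$.

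Now both $ju$ and the identity are lax morphisms $P'_\top\to P'$ that classify $E'\colon A\nrightarrow P'_\top$ with its unique structure. Thus $ju\cong1$, and $u$ is an equivalence. It follows that $E'\cong E(1,u)$ is universal in $\mathcal K$. Apply Lemma 1.2 and Theorem 3.2. ∎

### 3.3 A converse for colax algebras

For strong monads and pseudo algebras, the exactness of $\mu_E$ and $\iota_E$ assumed in [Kou15, Theorem 8.1] is necessary, whatever structure on $P$ one tries.

**Theorem 3.4.** *Let $A$ be a pseudo algebra with convolutions satisfying the condition of Corollary 2.6*(b). *The following are equivalent:*

(a) *$y$ lifts to $T\text{-Alg}_{\rm c}$;*

(b) *$y$ lifts to $T\text{-Alg}_{\rm ps}$;*

(c) *$\mu_E$ and $\iota_E$ are left $ya$-exact, that is, $\sigma_1\circ\mu_E$ and $\sigma_1\circ\iota_E$ are Kan.*

*Proof.* The mixed lift is a lax algebra $(P,w,\bar w,\tilde w)$. By (H1), condition (c) says that $\bar w$ and $\tilde w$ are invertible, so (c) implies (a) and (b).

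Conversely, assume (a) or (b), with lifted structure $v$, $\bar v\colon v\mu\Rightarrow vTv$ and $\tilde v\colon v\iota\Rightarrow1$. By Step 2 of the proof of Theorem 2.5, $E\colon A\nrightarrow(P,v)$ is classified by a lax morphism $k\colon(P,v)\to(P,w)$ of mixed algebras that lies over the identity. Its cell $\kappa=k_1\colon w\Rightarrow v$ satisfies
$$\tilde w\odot\kappa\iota\odot\tilde v=\mathrm{id},\qquad\bar w\odot\kappa\mu\odot\bar v=\kappa Tw\odot vT\kappa. \tag{4}$$

Both $(P,v)$ and $(P,w)$ classify the horizontal $T$-morphisms from $A$ to strict algebras. Hence every lax morphism from a strict algebra to $(P,w)$ factors through $k$, and so does every $T$-cell between such morphisms. Apply this to $w\colon TP\to P$ and to the $T$-cell $\bar w$. We obtain $\gamma\colon vTw\Rightarrow w\mu$ with $\kappa Tw\odot\gamma=\bar w$ and
$$\gamma\iota_T=\tilde vw,\qquad \gamma\mu_T=\bar vT^2w\odot vT\gamma\odot\gamma T\mu, \tag{5}$$
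$$vT\bar w\odot\gamma T\mu=\gamma T^2w\odot\bar w\mu_T. \tag{6}$$

Put $r=\kappa\iota\odot\tilde v$. Then $\tilde w\odot r=\mathrm{id}$ by (4), and $\bar w\iota_T=rw$ by (5). So
$$r\odot\tilde w=w\iota\tilde w\odot rw\iota=(wT\tilde w\odot\bar wT\iota)\iota=\mathrm{id},$$
and $\tilde w$ is invertible.

Next put $\rho=vT\tilde w\odot\gamma T\iota\colon v\Rightarrow w$. Then $\kappa\odot\rho=wT\tilde w\odot\bar wT\iota=\mathrm{id}$. Whiskering (6) with $T\iota_T$ gives
$$\rho Tw\odot\bar w=vT(\tilde ww\odot\bar w\iota_T)\odot\gamma=\gamma.$$
Let $s=\kappa\mu\odot\bar v\odot vT\rho\odot\rho Tw$. By (4) we have $\bar w\odot s=\mathrm{id}$. By (5),
$$\begin{aligned}s\odot\bar w&=\kappa\mu\odot\bar v\odot vT\rho\odot\gamma\\&=\kappa\mu\odot v\mu T^2\tilde w\odot(\bar vT^2w\odot vT\gamma\odot\gamma T\mu)T^2\iota\\&=(\kappa\odot\rho)\mu=\mathrm{id}.\end{aligned}$$
So $\bar w$ is invertible too. ∎

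## 4 Existence of free horizontal $T$-morphisms

We now verify the criterion of Theorem 3.2 for monads that need not preserve composites.

Fix universes $\mathsf{Set}\subset\mathsf{Set}'$ and a small category $\mathbb S$. Let $\mathcal K'$ be the equipment of large $\mathbb S$-indexed categories and profunctors. Let $\mathcal K\subset\mathcal K'$ be obtained by allowing only profunctors with small values [Kou15, Section 1.2]. A cell $H\Rightarrow K$ over $(f,g)$ satisfies the *right Beck–Chevalley condition* if the induced cell $H\odot g_*\Rightarrow K(f,1)$ is invertible. Such cells are closed under vertical composition.

Every small $A$ has the usual indexed yoneda embedding in $\mathcal K$ (compare [Web07]). Here $P_s$ is the category of small-valued profunctors $A\nrightarrow\mathbb S(s,-)$, and $E_s(x,p)=p_s(x,1_s)$. A profunctor $J$ is classified by sending $b\in B_s$ to the restriction of $J$ along $b\colon\mathbb S(s,-)\to B$. Axiom (U2) holds because the component of a morphism of $P_s$ at $u\colon s\to t$ is the component at $1_t$ of its image in $P_t$.

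**Theorem 4.1.** *Let $T$ be a monad on $\mathcal K'$ such that*

(i) *$T$ preserves small indexed categories and small-valued profunctors;*

(ii) *$T$ preserves filtered colimits of indexed categories, and of profunctors between fixed indexed categories;*

(iii) *all cells $\mu_H$ and $\iota_H$ satisfy the right Beck–Chevalley condition.*

*Then the yoneda embedding in $\mathcal K$ of every small lax algebra $A$ lifts to $T\text{-Alg}_{\rm l}$.*

*Proof.* We construct the pointwise free horizontal $T$-morphism on $J\colon A\nrightarrow X$ in $\mathcal K'$, and then show that it has small values whenever $J$ does. Theorem 3.2 then applies.

*Step 1: empty paths.* We work relative to $\mathsf{Set}'$. The profunctors $A\nrightarrow TX$ form a presheaf category. The category of horizontal $T$-morphisms $A\nrightarrow TX$ is obtained from it by forming the inserter of the finitary functors $G\mapsto TG$ and $G\mapsto G(a,\mu)$, followed by two equifiers. It is therefore accessible [AR94, 2.72 and 2.76].

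Its limits are those of the underlying profunctors, as $G\mapsto G(a,\mu)$ preserves limits. So it is locally presentable, and the accessible, limit-preserving functor $G\mapsto G(1,\iota)$ has a left adjoint [AR94, 1.66]. This gives $(F,\eta)$ satisfying Definition 3.1 for the empty path.

*Step 2: all paths.* Let $H\colon Z\nrightarrow Y$, and let $G\colon A\nrightarrow TY$ be a horizontal $T$-morphism. The functor $-\odot TH$ is a cocontinuous functor of presheaf categories, so it has a right adjoint. Let $e\colon(D,TH)\Rightarrow G$ be the counit at $G$.

Suppose that $\beta\colon H'\Rightarrow TH$ over $(f,g)$ satisfies the right Beck–Chevalley condition. From $f_*\odot TH\cong H'\odot g_*$ we see that $\psi\mapsto e\circ(\psi,\beta)$ is a bijection
$$\{\underline L\Rightarrow D\text{ over }(h,f)\}\to\{(\underline L,H')\Rightarrow G\text{ over }(h,g)\}. \tag{7}$$

Taking $\beta=\mu_H$, define $\bar D$ by $e\circ(\bar D,\mu_H)=\bar G\circ Te$. Under (7), with $\beta=\mu_H\circ\mu_{TH}$ and with $\beta=\mathrm{id}$, the two axioms (H) for $D$ become those for $G$ precomposed with $T^2e$ and with $e$ respectively. So $D$ is a horizontal $T$-morphism.

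Under (7) with $\beta=\mu_H$, the $T$-cell axiom for $\psi\colon(F,T\underline H)\Rightarrow D$ becomes that for $e\circ(\psi,\mathrm{id})$. Under (7) with $\beta=\iota_H$, cells $(J,\underline H)\Rightarrow D$ over $(1,\iota)$ correspond to cells $(J,\underline H,H)\Rightarrow G$ over $(1,\iota)$. Thus the bijection of Definition 3.1 for $(\underline H,H)$ and $G$ follows from that for $\underline H$ and $D$. By induction $F$ is free.

*Step 3: pointwise freeness.* Each $k\colon X'\to X$ has a conjoint $k^*$ in $\mathcal K'$, and $T(k^*)$ is the conjoint of $Tk$ among $T$-algebras. Restriction along a morphism is composition with its conjoint [Kou15, Section 3.4]. So $J(1,k)=J\odot k^*$, and $F(1,Tk)=F\odot T(k^*)$ among $T$-algebras. The freeness of $F(1,Tk)$ is therefore that of $F$, applied to paths starting with $k^*$.

*Step 4: smallness.* Let $J$ have small values, and first let $X$ be small. Let $F_0\subseteq F$ be the subprofunctor generated by the image of $\eta$. Let $F_{n+1}$ be generated by $F_n$ and the image of $TF_n$ under $\bar F$. By (i) each $F_n$ is small. By (ii) their union is a horizontal $T$-morphism, and by freeness it is all of $F$.

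A general $X$ is the filtered union of its small indexed subcategories $k\colon X'\subseteq X$. By (ii) each object of $TX$ lies in the image of some $Tk$. By Step 3, each value of $F$ is then a value of the free horizontal $T$-morphism on some $J(1,k)$, and so it is small. ∎

**Example 4.2.** Let $T$ be the free strict double category monad, with $\mathbb S=(1\rightrightarrows0)$. It is not strong [Kou15, Example 6.3]. It is built from finite limits and countable coproducts, so (i) and (ii) hold.

At the index $0$ the cells $\mu_H$ and $\iota_H$ are identities. At the index $1$, an element of $TH(\mu\Xi,\xi)$ is a path of cells, and the bracketing $\Xi$ of its source determines a unique bracketing of it. The same holds for morphisms of the target $TY$ of $TH$. Hence each element of
$$\int^{\Xi'}T^2H(\Xi,\Xi')\times TY(\mu\Xi',\xi)$$
has exactly one representative whose second component is an identity, and these correspond to the elements of $TH(\mu\Xi,\xi)$. The argument for $\iota_H$ is the same, so (iii) holds.

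We obtain a Yoneda lemma for lax double categories: *every small lax double category $A$ embeds in a lax double category $P$ such that lax double functors $B\to P$ classify small double profunctors $A\nrightarrow B$.*

**Example 4.3.** Let $\mathbb S=1$ and let $TX=X^{\mathbf 2}$ be the arrow category monad, whose normal pseudo algebras are factorisation systems [KT93]. Here $TH$ consists of the commuting squares in $H$, and (i) and (ii) are clear. The functors $\iota$ and $\mu$ have right adjoints, given by precomposition with $0\colon\mathbf 1\to\mathbf 2$ and with $\vee\colon\mathbf 2\times\mathbf 2\to\mathbf 2$. These adjunctions extend to $H$, which gives (iii). So every small lax algebra has a yoneda embedding among lax algebras.

## 5 Examples among ordered sets

Let $\mathcal K$ consist of preordered sets, monotone maps and modular relations. Then $P$ is the set of down-sets of $A$ and $E$ is the membership relation. All equations between cells hold automatically.

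For a finite poset $I$ let $T_IX=X^I$ be the set of monotone maps, with $T_I$ acting pointwise on relations. The unit gives constant maps, and the multiplication restricts a monotone matrix $I\times I\to X$ to its diagonal. Convolutions exist, with
$$v_1(p)={\downarrow}\{a(f)\mid f\in A^I\text{ and }f(i)\in p_i\text{ for all }i\}.$$
Horizontal $T$-morphisms $A\nrightarrow B$ correspond to monotone maps $g\colon B\to P$ with $v_1Tg\le gb$.

### 5.1 A lift that is not given by convolution

**Example 5.1.** Let $I=\{0<1\}$ and let $A$ be any poset, with the strict structure $a(x_0,x_1)=x_1$. Then $v_1(p_0,p_1)={\downarrow}(p_1\cap{\uparrow}p_0)$.

Let $v(p_0,p_1)$ be the union of the connected components of $p_1$ that meet $p_0$. Then $v_1\le v$. Also $v$ is a strict algebra structure: for a monotone matrix $(p_{ij})$, a component of $p_{11}$ meets both $p_{10}$ and $v(p_{00},p_{01})$ precisely if it meets $p_{00}$.

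Let $B$ be a lax algebra and suppose that $v_1Tg\le gb$. Given $x_0\le x_1$ in $B$, put $z=b(x_0,x_1)$ and $z'=b(x_1,x_1)$. The axioms for $B$ give $x_0\le z$, $x_1\le z'$ and $b(z,z')\le z$. Hence
$$g(z)\supseteq v_1(gz,gz')\supseteq g(x_1)\cap{\uparrow}g(z).$$
So $g(z)\cap g(x_1)$ contains $g(x_0)$ and is both up-closed and down-closed in $g(x_1)$. This proves $vTg\le gb$. Therefore $y$ lifts to lax and to pseudo algebras, with structure map $v$.

For the zigzag $A=\{1<2>3<4\}$ we have $v_1(\{1\},A)=\{1,2,3\}$, whereas
$$v_1\bigl(v_1(\{1\},A),v_1(A,A)\bigr)=A.$$
Thus $v_1$ is not even a lax algebra structure. The hypotheses of [Kou15, Theorems 8.1(b) and 8.3] fail here, although the lifts exist.

### 5.2 Algebras without a yoneda embedding

By Theorem 2.5 the algebras below have yoneda embeddings among mixed algebras. So in general the conclusion of that theorem cannot be strengthened to any of the three classical types of algebra.

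**Proposition 5.2.**

(a) *For $I$ discrete with two elements, the terminal algebra has no yoneda embedding in $T_I\text{-Alg}_{\rm c}$ or in $T_I\text{-Alg}_{\rm ps}$.*

(b) *For $I=\{0<1,\ 0<2\}$, some strict algebra with three elements has no yoneda embedding in $T_I\text{-Alg}_{\rm l}$ or in $T_I\text{-Alg}_{\rm ps}$.*

*Proof.* In each case suppose that $E'\colon A\nrightarrow(Q,q)$ is universal.

(a) A horizontal $T$-morphism $1\nrightarrow B$ is an up-set of $B$ that is closed under $b$. Let $V\subseteq Q$ be the one given by $E'$. Let $e,t\in Q$ classify the empty and the full up-set of $1$. Then $e\le t$, $e\notin V$ and $t\in V$.

Each of the two projections is a strict structure on $\{0<1\}$ for which $\{1\}$ is closed. The classifying lax morphisms send $0$ and $1$ to $e$ and $t$, up to isomorphism, as we see by restricting to the two points. Hence $q(e,t)\le e$, $q(t,e)\le e$ and $q(e,e)\le e$. Colax associativity for the matrix with rows $(t,e)$ and $(e,t)$ gives
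$$q(t,t)\le q\bigl(q(t,e),q(e,t)\bigr)\le q(e,e)\le e.$$
Since $q(t,t)\in V$, we find $e\in V$, a contradiction.

(b) Let $A=\{u,u',z\}$, with $u<z$, $u'<z$ and no other strict inequalities. Put $a(x_0,x_1,x_2)=x_1$ if $x_0=u'$, and $a(x_0,x_1,x_2)=x_2$ otherwise. This is monotone. All entries of a monotone matrix lie in ${\uparrow}u$ or all lie in ${\uparrow}u'$, and on each of these $a$ is a projection. So $A$ is a strict algebra.

The down-sets $\{u,u'\}$ and $A$ are closed under $a$, so they define horizontal $T$-morphisms $A\nrightarrow1$. Let $r,s\in Q$ classify them. Then $r\le s$ and $q(r,r,r)\le r$.

Put $q_0=q(r,r,r)$, $q_1=q(r,r,s)$ and $q_2=q(r,s,r)$. We have $a(u,u,u)=u$ and $a(u,u,z)=z=a(u',z,u')$. As $E'$ is a horizontal $T$-morphism, it follows that
$$u\mathrel{E'}q_0,\qquad z\mathrel{E'}q_1,\qquad z\mathrel{E'}q_2.$$
Hence $z=a(u,z,z)$ is related to $q(q_0,q_1,q_2)$.

The rows $(r,r,r)$, $(r,r,s)$ and $(r,s,r)$ form a monotone matrix with diagonal $(r,r,r)$. Lax associativity gives $q(q_0,q_1,q_2)\le q(r,r,r)\le r$. So $z\mathrel{E'}r$, although $r$ classifies $\{u,u'\}$. This is a contradiction. ∎

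## References

[AM26] N. Arkor and D. McDermott. Presheaves and cocompletions in formal category theory. arXiv:2604.22370, 2026.

[AR94] J. Adámek and J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.

[Ark25] N. Arkor. Exponentiable virtual double categories and presheaves for double categories. arXiv:2508.11611, 2025.

[BLR26] T. Blom, F. Loubaton and J. Ruit. Day convolution for algebraic patterns. arXiv:2603.29815, 2026.

[BMZ23] N. Behr, P.-A. Melliès and N. Zeilberger. Convolution products on double categories and categorification of rule algebras. In *FSCD 2023*, LIPIcs, 17:1–17:20, 2023.

[Day70] B. Day. On closed categories of functors. In *Reports of the Midwest Category Seminar IV*, Lecture Notes in Mathematics 137, 1–38, 1970.

[DS03] B. Day and R. Street. Lax monoids, pseudo-operads, and convolution. *Contemporary Mathematics* 318, 75–96, 2003.

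[IK86] G. B. Im and G. M. Kelly. A universal property of the convolution monoidal structure. *Journal of Pure and Applied Algebra* 43, 75–88, 1986.

[Kou15] S. R. Koudenburg. A double-dimensional approach to formal category theory. arXiv:1511.04070, 2015.

[Kou20] S. R. Koudenburg. Augmented virtual double categories. *Theory and Applications of Categories* 35, 261–325, 2020.

[Kou24a] S. R. Koudenburg. Formal category theory in augmented virtual double categories. *Theory and Applications of Categories*, 2024. arXiv:2205.04890.

[Kou24b] S. R. Koudenburg. Formal Day convolution and low-dimensional monoidal fibrations. Talk abstract, CT2024.

[KT93] M. Korostenski and W. Tholen. Factorization systems as Eilenberg–Moore algebras. *Journal of Pure and Applied Algebra* 85, 57–72, 1993.

[Lei00] T. Leinster. Homotopy algebras for operads. arXiv:math/0002180, 2000.

[ML98] S. Mac Lane. *Categories for the Working Mathematician*. Springer, second edition, 1998.

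[Pis14] C. Pisani. Sequential multicategories. *Theory and Applications of Categories* 29, 496–541, 2014.

[Wal19] C. Walker. Distributive laws via admissibility. *Applied Categorical Structures* 27, 2019. arXiv:1706.09575.

[Web07] M. Weber. Yoneda structures from 2-toposes. *Applied Categorical Structures* 15, 259–323, 2007.
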